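\documentclass[12pt]{article}

\usepackage{amssymb,amsmath}
\usepackage[authoryear,round]{natbib}

\newenvironment{proof}{{\noindent\bf Proof.}}{\hfill $\Box$ \medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\F{\mathcal{F}}

\title{\large\bf Uniqueness of reflecting diffusions in cusps\\ by crossing of paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Costantini and Kurtz proved that a stochastic differential equation with oblique reflection in a planar domain with a cusp has a weak solution starting at the tip, and that its law is unique. We give a short proof of this theorem, and of strong existence and uniqueness from every other point, under slightly weaker assumptions.

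A solution starting at the tip touches both sides of the cusp at arbitrarily small times, so its path meets that of any other such solution. Uniqueness then follows from martingale convergence. No scaling limit, coupling or Harnack inequality is needed.
\end{abstract}

\section{Introduction}

This paper gives a new proof that obliquely reflecting diffusions in a planar cusp exist and are unique. Near the origin, the domain $D$ is the region
\[\{x:\ x_1>0,\ \psi_1(x_1)<x_2<\psi_2(x_1)\}\]
between two curves tangent to the horizontal axis at $0$, and elsewhere its boundary is $C^1$. The direction of reflection has limits $\gamma^1(0)$ and $\gamma^2(0)$ along the two curves. The essential hypothesis is that these two vectors and $(1,0)$ lie in a common open half plane. Section \ref{assumptions} lists all the assumptions.

Reflecting Brownian motion in power cusps, with constant angles of reflection, was studied by \citet{DT93a,DT93b}, and the case of opposite vertical directions by \citet{BT95}. The setting above is that of \citet{CK18}. They prove strong existence and uniqueness for the stochastic differential equation with reflection (SDER) starting at $x^0\neq0$, weak existence starting at $0$ and, as their main result, weak uniqueness starting at $0$.

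Their uniqueness proof, inspired by \citet{TW93}, compares hitting distributions on a sequence of cross sections of the cusp. The rescaled process is shown to converge to a reflecting Brownian motion in a strip. The Harnack inequality for this limit gives a uniform hitting estimate, and a quantitative form of the coupling of \citet{LR86} turns the estimate into a contraction in total variation. We know of no other proof. \citet{CK24a} use scaling and the same coupling at conical points, and \citet{CK24b} invoke the cusp theorem to treat piecewise smooth planar domains.

We replace all these steps by an observation about paths (Section \ref{crossing}). Reflection on one side alone cannot keep the process in the cusp, so a solution starting at $0$ touches both sides immediately. Its path therefore contains arcs, arbitrarily close to the tip, that every other path leaving the tip must cross. Now let $u(x)$ be the expectation of a bounded, continuous path functional for the solution starting at $x\neq0$. Along any solution $X$ starting at $0$, martingale convergence shows that $u(X(t))$ has a limit as $t\downarrow0$. Since any two paths meet at arbitrarily small times, the limit is one and the same constant for all solutions, and this is weak uniqueness (Section \ref{uniqueness}).

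The other parts of the theorem also get shorter proofs. One quadratic form shows both that the tip is never reached (Section \ref{off0}) and that it is left at once, and existence is obtained without a time change (Section \ref{existence}). The Feller property is derived in Section \ref{feller}. The only result on reflecting diffusions that we quote is that of \citet{DI93} for $C^1$ domains, which is also the starting point of \citet{CK18}.

The step from intersecting paths to constant limits is a small time version of a classical fact: a Markov chain whose independent copies intersect infinitely often has only constant bounded harmonic functions. See \citet{BCG12}, and Section 5 of \citet{LPS03}, where two martingale limits are identified in the same way. What we add is that the intersections are forced in a cusp, and that they settle uniqueness for the SDER. Unlike coupling, the argument is confined to the plane. Like \citet{CK18}, we do not address pathwise uniqueness from the tip.

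Two standard deterministic facts are proved in Section \ref{technical}, and Section \ref{notation} lists the notation.

\section{The problem and the assumptions}\label{assumptions}

The following three conditions are in force throughout.

\begin{condition}\label{domcond}\hfill
\begin{itemize}
\item[a)] $D\subset(0,\infty)\times\R$ is a bounded domain, $0\in\partial D$, and $\partial D$ is of class $C^1$ near each of its other points.
\item[b)] For some $\delta_0>0$ and some $C^1$ functions $\psi_1<\psi_2$ on $(0,\delta_0]$, with $\psi_i(r)/r\to0$ as $r\downarrow0$,
\[D\cap\{x_1\leq\delta_0\}=\{x:\ 0<x_1\leq\delta_0,\ \psi_1(x_1)<x_2<\psi_2(x_1)\}.\]
\end{itemize}
\end{condition}

We call $S_i:=\{(r,\psi_i(r)):0<r\leq\delta_0\}$, $i=1,2$, the {\em sides} of the cusp. The origin is the only point of $\overline D$ with $x_1=0$, and
\begin{equation}\label{thin}
x_2/x_1\to0\qquad\text{as }x\to0\text{ in }\overline D-\{0\}.
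\end{equation}

\begin{condition}\label{dircond}\hfill
\begin{itemize}
\item[a)] $\gamma$ is a locally Lipschitz unit vector field on $\partial D-\{0\}$ with $\langle\gamma,\nu\rangle>0$, where $\nu$ is the inward unit normal. It has a limit $\gamma^i(0)$ at the origin along each side $S_i$, and $\gamma^1_2(0)>0>\gamma^2_2(0)$.
\item[b)] Some unit vector $e^*$ satisfies $e^*_1>0$ and $\langle e^*,\gamma^i(0)\rangle>0$, $i=1,2$.
\end{itemize}
\end{condition}

\begin{condition}\label{eqcond}
The coefficients $b$ and $\sigma$ are Lipschitz on $\overline D$, and $a:=\sigma\sigma^T$ is nonsingular at the origin.
\end{condition}

\begin{remark}
The assumptions of \citet{CK18} imply these, after decreasing $\delta_0$ if necessary. There $\psi_i$ is $C^1$ up to $0$ with $\psi_i(0)=\psi_i'(0)=0$, so $\nu$ tends to $(0,1)$ along $S_1$ and to $(0,-1)$ along $S_2$. Their hypothesis $\inf\langle\gamma,\nu\rangle>0$ then gives the signs of $\gamma^i_2(0)$. The strict inequality $\psi_1<\psi_2$ holds near $0$ because $D$ is connected and $0\in\partial D$. They assume in addition that $\psi_1/(\psi_2-\psi_1)$ has a finite limit at $0$ and that $\gamma$ is Lipschitz up to the tip on each side. We use neither.
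\end{remark}

Put $\Gamma_1(x):=\{\gamma(x)\}$ for $x\in\partial D-\{0\}$, and let $\Gamma_1(0)$ be the segment joining $\gamma^1(0)$ to $\gamma^2(0)$. The SDER is
\begin{equation}\label{SDER}
\begin{gathered}
X(t)=X(0)+\int_0^tb(X(s))\,ds+\int_0^t\sigma(X(s))\,dW(s)+\int_0^tg(s)\,d\Lambda(s),\\
X(s)\in\partial D\quad\text{and}\quad g(s)\in\Gamma_1(X(s))\qquad\text{for $d\Lambda$-a.e. }s.
\end{gathered}
\end{equation}
Here $X$ is continuous with values in $\overline D$, $\Lambda$ is nondecreasing with $\Lambda(0)=0$, and $g$ has measurable paths. Since $0\notin\Gamma_1(x)$, $\Lambda$ is continuous too. We write
\[Af:=\langle b,\nabla f\rangle+\tfrac12\,\mathrm{tr}(a\,\nabla^2f).\]

\begin{definition}
A {\em weak solution} is a triple $(X,\Lambda,W)$ satisfying \eqref{SDER}, where $W$ is a standard Brownian motion with respect to the filtration generated by the triple. The solution is {\em strong} if $(X,\Lambda)$ is adapted to the completed filtration of $X(0)$ and $W$. {\em Weak uniqueness} means that the law of $X(0)$ determines the law of $X$. {\em Strong uniqueness} means that two solutions with the same initial value and the same $W$, a Brownian motion for their joint filtration, have the same $X$ almost surely.
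\end{definition}

Given a weak solution, $\{\F_t\}$ denotes the complete, right continuous augmentation of its filtration. $W$ remains a Brownian motion for $\{\F_t\}$.

\section{Strong solutions starting at $x^0\neq0$}\label{off0}

Away from the tip we rely on the following result. It is Case 2 of \citet{DI93}, with a single face; see Theorem 5.1 and Corollary 5.2 there.

\begin{theorem}[Dupuis and Ishii]\label{DI}
Consider the SDER in a bounded $C^1$ domain, with Lipschitz coefficients and a Lipschitz unit direction of reflection whose inward normal component is positive. There is a strong solution from every point of the closed domain, and strong uniqueness holds. The solution depends continuously on the starting point, in probability, uniformly on bounded time intervals.
\end{theorem}

It remains to show that the tip is not reached. \citet{CK18} do this with a function adapted from \citet{VW85}, and they use $\langle e^*,x\rangle^2$ to bound exit times. Adding a large multiple of $x_2^2$ to the latter gives a function that serves both purposes. Fix $\kappa$ with $\kappa\,a_{22}(0)>\langle e^*,a(0)e^*\rangle$, and set
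\[Q(x):=\langle e^*,x\rangle^2+\kappa x_2^2.\]
This quadratic form is positive definite, because $e_1^*\neq0$.

\begin{lemma}\label{Q}
There are $c,\delta_1>0$ such that, for $x\in\overline D$ with $|x|\leq\delta_1$,
\begin{itemize}
\item[(i)] $AQ(x)\geq c$;
\item[(ii)] $A(\log Q)(x)\geq0$ if $x\neq0$;
\item[(iii)] $\langle\nabla Q(x),z\rangle\geq0$ if $x\in\partial D$ and $z\in\Gamma_1(x)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $x\to0$ in $\overline D-\{0\}$. By \eqref{thin}, $Q(x)/x_1^2\to(e_1^*)^2$ and $\nabla Q(x)/x_1\to2e_1^*e^*$. Hence $\nabla Q/\sqrt Q\to2e^*$. Together with Condition \ref{dircond}(b) and $\nabla Q(0)=0$, this gives (iii). Moreover
\begin{gather*}
AQ\to AQ(0)=\kappa\,a_{22}(0)+\langle e^*,a(0)e^*\rangle>0,\\
Q\,A(\log Q)=AQ-\frac{\langle\nabla Q,a\nabla Q\rangle}{2Q}\to\kappa\,a_{22}(0)-\langle e^*,a(0)e^*\rangle>0,
\end{gather*}
which gives (i) and (ii).
\end{proof}

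\begin{theorem}\label{off}
For each $x\in\overline D-\{0\}$, \eqref{SDER} has a strong solution $X^x$ starting at $x$, and strong uniqueness holds. Almost surely $X^x$ never visits $0$. Its law $P^x$ is weakly continuous in $x\in\overline D-\{0\}$.
\end{theorem}

\begin{proof}
For large $n$, round off the tip inside the ball of radius $1/(2n)$ to obtain a $C^1$ domain. Continue $\gamma$ over the new arc, by a partition of unity, as a Lipschitz unit field pointing inward. By Theorem \ref{DI} and the usual localization, \eqref{SDER} has a unique solution up to $\zeta_n:=\inf\{t:|X(t)|\leq1/n\}$, and this solution is strong.

Choose a nonincreasing $C^2$ function $\phi$ on $(0,\infty)$ that equals $-\log$ near $0$ and vanishes on $[\min_{|y|=\delta_1}Q(y),\infty)$. Then $V:=\phi(Q)$ is nonnegative and vanishes for $|y|\geq\delta_1$. By Lemma \ref{Q}(iii), $\langle\nabla V,\gamma\rangle\leq0$ on all of $\partial D-\{0\}$. By Lemma \ref{Q}(ii), $AV\leq0$ near the origin, so $AV\leq C$ on $\overline D-\{0\}$ for some $C>0$. It\^o's formula gives $\E[V(X(T\wedge\zeta_n))]\leq V(x)+CT$, whence
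\[\P(\zeta_n\leq T)\leq\frac{V(x)+CT}{\min_{|y|=1/n}V(y)}\longrightarrow0\qquad\text{as }n\to\infty.\]
Thus $\zeta_n\to\infty$ almost surely, which proves all but the last assertion. The convergence just displayed is locally uniform in $x\neq0$, so continuity in $x$ is inherited from the solutions in the rounded domains.
\end{proof}

\begin{remark}\label{restart}
By the Yamada--Watanabe theorem, every weak solution starting at $x\neq0$ has law $P^x$. Let $X$ be any weak solution and $\tau$ a finite stopping time with $X(\tau)\neq0$ almost surely. Conditionally on $\F_\tau$, the process $X(\tau+\cdot)$ is a weak solution driven by $W(\tau+\cdot)-W(\tau)$. Hence its conditional law is $P^{X(\tau)}$.
\end{remark}

\section{Weak solutions starting at $x^0=0$}\label{at0}

We first show that solutions leave small balls around the tip quickly. After that they have the laws $P^x$ of the previous section, and this gives the compactness needed for existence (Theorem \ref{exist}).

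Uniqueness (Theorem \ref{unique}) rests on two properties of a solution starting at $0$: it is away from $0$ at all positive times (Lemma \ref{leave}), and it touches both sides at arbitrarily small times (Lemma \ref{sides}). Any two continuous paths with these properties meet (Lemma \ref{meet}). They need not be at the common point at the same time, so the two solutions never have to be constructed together.

\subsection{Existence}\label{existence}

For a solution $X$, let $\tau_\delta:=\inf\{t\geq0:|X(t)|\geq\delta\}$.

\begin{lemma}\label{leave}
There is a constant $C$ such that $\E[\tau_\delta]\leq C\delta^2$ for all $\delta\leq\delta_1$ and all weak solutions with $|X(0)|<\delta$. If $X(0)=0$, then almost surely $X(t)\neq0$ for all $t>0$.
\end{lemma}

\begin{proof}
By It\^o's formula and Lemma \ref{Q}(i) and (iii),
\[c\,\E[t\wedge\tau_\delta]\leq\E[Q(X(t\wedge\tau_\delta))]\leq(1+\kappa)\delta^2.\]
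Letting $t\to\infty$ proves the bound. If $X(0)=0$, it follows that $\tau_\delta\downarrow0$ almost surely as $\delta\downarrow0$. By Remark \ref{restart} and Theorem \ref{off}, $X$ does not visit $0$ after $\tau_\delta$.
\end{proof}

\begin{theorem}\label{exist}
Equation \eqref{SDER} has a weak solution starting at $0$. More precisely, if $x^n\to0$ in $\overline D-\{0\}$, then $\{P^{x^n}\}$ is tight and each of its limit points is the law of such a solution.
\end{theorem}

\begin{proof}
Let $(X^n,\Lambda^n,W^n)$ be a solution starting at $x^n$, and let $K^n:=\int_0^\cdot g^n\,d\Lambda^n$. Fix $T$, and write $w(f,h)$ for the modulus of continuity of $f$ on $[0,T]$. If $|x^n|<\delta\leq\delta_1$, then $w(X^n,h)\leq2\delta+w(X^n(\tau_\delta+\cdot),h)$. By Remark \ref{restart},
\[\P\big(w(X^n,h)>3\delta\big)\leq\sup_{x\in\overline D,\ |x|=\delta}\P\big(w(X^x,h)>\delta\big).\]
The laws $P^x$, $|x|=\delta$, form a compact set by Theorem \ref{off}, so the right side tends to $0$ with $h$. Hence $\{X^n\}$ is tight. As $b$ and $\sigma$ are bounded, their integrals in \eqref{SDER} are tight, and therefore so is $\{K^n\}$.

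Cover $\partial D$ by finitely many relatively open sets, on each of which all directions of reflection have scalar product at least $c'>0$ with one unit vector. (Use $e^*$ near $0$ and $\gamma(x)$ near $x\neq0$.) Let $r$ be a Lebesgue number of this cover. Then $w(X^n,h)<r$ implies $c'\,w(\Lambda^n,h)\leq w(K^n,h)$, so $\{\Lambda^n\}$ is tight as well.

Let $(X^n,\Lambda^n,K^n,W^n)$ converge in law to $(X,\Lambda,K,W)$ along a subsequence. Independence is preserved in the limit, so $W$ is a Brownian motion for the filtration of $(X,\Lambda,K,W)$. When continuous adapted integrands converge in law jointly with the driving Brownian motions, the stochastic integrals converge jointly with them \citep[Theorem 2.2]{KP91}. Thus
\[X(t)=\int_0^tb(X(s))\,ds+\int_0^t\sigma(X(s))\,dW(s)+K(t).\]
Finally, $(X^n,\Lambda^n,K^n)$ takes values in the closed set $\mathcal R$ of Lemma \ref{closed}, hence so does $(X,\Lambda,K)$. This gives \eqref{SDER} with $g=dK/d\Lambda$.
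\end{proof}

\subsection{Crossing near the tip}\label{crossing}

Let $\mathcal Z$ be the set of continuous paths $y:[0,\infty)\to\overline D$ such that $y(0)=0$, $y(t)\neq0$ for $t>0$, and $y((0,\epsilon])$ meets both $S_1$ and $S_2$ for every $\epsilon>0$.

\begin{lemma}\label{sides}
Every weak solution $X$ starting at $0$ belongs to $\mathcal Z$ almost surely.
\end{lemma}

\begin{proof}
By Lemma \ref{leave}, only the visits to the sides are in question. Since $\gamma^1_2(0)>0$, the vector $v:=(1,-m)$ satisfies $\langle v,\gamma^1(0)\rangle<0$ for $m$ large. Using \eqref{thin}, we see that in a neighborhood of the origin
\[\langle v,x\rangle\geq0\ \text{ on }\overline D,\qquad\langle v,\gamma(x)\rangle\leq0\ \text{ on }S_1.\]
Consider
\[N(t):=\int_0^t\langle v,b(X(s))\rangle\,ds+\int_0^tv^T\sigma(X(s))\,dW(s).\]
The first term is $O(t)$. The second is a Brownian motion run with a continuous clock that is asymptotic to $\langle v,a(0)v\rangle t$ as $t\downarrow0$, and $\langle v,a(0)v\rangle>0$. By the law of the iterated logarithm, $N$ almost surely takes negative values at arbitrarily small times.

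On the other hand, if $X$ avoids $S_2$ during some interval $(0,\epsilon]$, then for all small $t$
\[0\leq\langle v,X(t)\rangle=N(t)+\int_0^t\langle v,g(s)\rangle\,d\Lambda(s)\leq N(t).\]
So this event has probability zero. For $S_1$, exchange the sides and take $v:=(1,m)$.
\end{proof}

\begin{lemma}\label{meet}
If $y,\tilde y\in\mathcal Z$ and $\epsilon>0$, then $y(s)=\tilde y(t)$ for some $s,t\in(0,\epsilon]$.
\end{lemma}

\begin{proof}
Fix $0<\beta<\delta_0\wedge\tilde y_1(\epsilon)$. Choose $0<s_1<s_2\leq\epsilon$ with $y(s_1)\in S_1$, $y(s_2)\in S_2$ and $y_1<\beta$ on $[0,s_2]$. Put $\alpha:=\min_{[s_1,s_2]}y_1\in(0,\beta)$. Let $t_2$ be the first time at which $\tilde y_1=\beta$, and $t_1$ the last time before $t_2$ at which $\tilde y_1=\alpha$. Then $0<t_1<t_2<\epsilon$. The map
\[x\mapsto\Big(x_1,\ \frac{x_2-\psi_1(x_1)}{\psi_2(x_1)-\psi_1(x_1)}\Big)\]
is a homeomorphism of $\overline D\cap\{\alpha\leq x_1\leq\beta\}$ onto the rectangle $[\alpha,\beta]\times[0,1]$. It takes $y|_{[s_1,s_2]}$ to a path from the bottom edge to the top edge, and $\tilde y|_{[t_1,t_2]}$ to a path from the left edge to the right edge. Two such paths intersect (Lemma \ref{rectangle}).
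\end{proof}

\subsection{Uniqueness}\label{uniqueness}

\begin{theorem}\label{unique}
All weak solutions of \eqref{SDER} starting at $0$ have the same law.
\end{theorem}

\begin{proof}
Let $F$ be a bounded, continuous function on $C_{\overline D}[0,\infty)$, and set
\[u(x):=\E[F(X^x)],\qquad x\in\overline D-\{0\}.\]
By Theorem \ref{off}, $u$ is continuous. We claim that, for any weak solution $X$ starting at $0$,
\begin{equation}\label{limit}
\lim_{t\downarrow0}u(X(t))=\xi:=\E[F(X)\,|\,\F_0]\qquad\text{a.s.}
\end{equation}
Indeed, $u(X(t))=\E[F(X(t+\cdot))\,|\,\F_t]$ for each $t>0$, by Lemma \ref{leave} and Remark \ref{restart}. With $\Delta_k:=\sup_{t\leq1/k}|F(X(t+\cdot))-F(X)|$, we obtain
\[\big|u(X(t))-\E[F(X)\,|\,\F_t]\big|\leq\E[\Delta_k\,|\,\F_t],\qquad0<t<1/k.\]
Take right continuous versions of the two bounded martingales appearing here. Since $u(X(t))$ is continuous for $t>0$, almost surely the inequality holds for all these $t$ at once. Therefore
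\[\limsup_{t\downarrow0}|u(X(t))-\xi|\leq\E[\Delta_k\,|\,\F_0]\qquad\text{a.s.}\]
As $k\to\infty$, $\Delta_k\downarrow0$ boundedly, by continuity of $F$ and $X$. This proves \eqref{limit}.

Let $\tilde X$ be another weak solution starting at $0$, on its own probability space, with corresponding limit $\tilde\xi$. By Lemma \ref{sides}, the two spaces contain events $\Omega_0$ and $\tilde\Omega_0$ of probability one on which the path belongs to $\mathcal Z$ and \eqref{limit} holds. Take any $\omega\in\Omega_0$ and any $\tilde\omega\in\tilde\Omega_0$. Lemma \ref{meet} provides positive times $s_n,t_n\to0$ with $X(s_n,\omega)=\tilde X(t_n,\tilde\omega)$. Hence
\[\xi(\omega)=\lim_nu(X(s_n,\omega))=\lim_nu(\tilde X(t_n,\tilde\omega))=\tilde\xi(\tilde\omega).\]
So $\xi$ and $\tilde\xi$ are almost surely equal to the same constant, and
\[\E[F(X)]=\E[\xi]=\E[\tilde\xi]=\E[F(\tilde X)].\]
Since $F$ is arbitrary, $X$ and $\tilde X$ have the same law.
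\end{proof}

\subsection{The Feller property}\label{feller}

Write $P^0$ for the law given by Theorems \ref{exist} and \ref{unique}.

\begin{proposition}
The map $x\mapsto P^x$ is weakly continuous on $\overline D$. Every weak solution with initial distribution $\mu$ has law $\int P^x\mu(dx)$.
\end{proposition}

\begin{proof}
Continuity at $x\neq0$ is part of Theorem \ref{off}. If $x^n\to0$ in $\overline D-\{0\}$, then $\{P^{x^n}\}$ is tight and has $P^0$ as its only limit point, by Theorems \ref{exist} and \ref{unique}. The second assertion follows by conditioning on $X(0)$.
\end{proof}

\section{Technical lemmas}\label{technical}

Neither lemma in this section is new; the proofs are included for completeness. The first is the usual stability of the reflection term under uniform limits; compare \citet{Cos92}.

\begin{lemma}\label{closed}
Let $\mathcal R$ be the set of continuous paths $(y,\lambda,k)$ such that $y$ takes values in $\overline D$, $\lambda$ is nondecreasing with $\lambda(0)=0$, and $k=\int_0^\cdot g\,d\lambda$ for a measurable $g$, with $y(s)\in\partial D$ and $g(s)\in\Gamma_1(y(s))$ for $d\lambda$-a.e.\ $s$. Then $\mathcal R$ is closed under locally uniform convergence.
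\end{lemma}

\begin{proof}
Let $(y^n,\lambda^n,k^n)\in\mathcal R$ converge to $(y,\lambda,k)$. Then $|k(t)-k(s)|\leq\lambda(t)-\lambda(s)$ for $s<t$, so $k=\int_0^\cdot g\,d\lambda$ for some $g$. For $v\in\R^2$, put
\[h_v(x):=\max_{z\in\Gamma_1(x)}\langle v,z\rangle\ \text{ on }\partial D,\qquad h_v(x):=-|v|-1\ \text{ on }D.\]
By Condition \ref{dircond}(a), $h_v$ is bounded and upper semicontinuous on $\overline D$, hence the decreasing limit of continuous functions $f_j$. In the inequality
\[\langle v,k^n(t)-k^n(s)\rangle\leq\int_s^tf_j(y^n)\,d\lambda^n,\]
let $n\to\infty$ and then $j\to\infty$. As $s<t$ are arbitrary, $\langle v,g\rangle\leq h_v(y)$ holds $d\lambda$-a.e., simultaneously for all $v\in\mathbb Q^2$. The case $v=0$ gives $y\in\partial D$. The others give $g\in\Gamma_1(y)$, since this set is compact and convex.
\end{proof}

The second lemma, and its proof, can be found in \citet{Mae84}.

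\begin{lemma}\label{rectangle}
In a closed rectangle, every continuous path from the left edge to the right edge meets every continuous path from the bottom edge to the top edge.
\end{lemma}

\begin{proof}
We may assume that the paths are $p,q:[-1,1]\to[-1,1]^2$, with $p_1(\pm1)=\pm1$ and $q_2(\pm1)=\pm1$. If they do not meet,
\[\Phi(s,t):=\frac{\big(q_1(t)-p_1(s),\ p_2(s)-q_2(t)\big)}{\max_i|p_i(s)-q_i(t)|}\]
maps $[-1,1]^2$ continuously into its boundary. But $s\,\Phi_1(s,t)\leq0$ when $|s|=1$, and $t\,\Phi_2(s,t)\leq0$ when $|t|=1$. So $\Phi$ has no fixed point, contrary to Brouwer's theorem.
\end{proof}

\section{Notation}\label{notation}

\noindent Subscripts on vectors, matrices and paths indicate coordinates.

\noindent $\langle\cdot,\cdot\rangle$ and $|\cdot|$ are the Euclidean scalar product and norm, and $s\wedge t:=\min(s,t)$.

\noindent $M^T$ and $\mathrm{tr}\,M$ are the transpose and trace of a matrix $M$.

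\noindent $\nabla f$ and $\nabla^2f$ are the gradient and Hessian of $f$.

\noindent $C_{\overline D}[0,\infty)$ is the space of continuous paths in $\overline D$, with the topology of locally uniform convergence.

\noindent $w(f,h):=\sup\{|f(t)-f(s)|:\ s,t\in[0,T],\ |t-s|\leq h\}$.

\end{document}
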